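\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\mathbf{w}}
\newcommand{\tw}{\widetilde{\mathbf{w}}}
\newcommand{\cL}{\mathcal{L}}

\title[Contact process with vertex weights: a short proof]
{A short proof of the phase transition for the contact process on the
complete graph with random vertex weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the contact process on $n$ vertices in which $i$ infects $j$ at rate
$\lambda w_iw_j/n$, the weights $w_i$ being i.i.d. Peterson proved that the
extinction time changes from logarithmic to exponential at
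$\lambda_c=1/E[w_1^2]$, and that above $\lambda_c$ the infection probabilities
are given by the mean-field formula. We deduce both results from one identity,
obtained by applying the generator to the product of $(1+sw_i)^{-1}$ over the
infected vertices. Keeping $s$ fixed bounds the extinction probability from
above, and letting $s$ grow with time bounds it from below. The proof needs no
discretization of the weights, large deviation estimates, branching processes
or eigenvalue bounds.
\end{abstract}

\maketitle

\section{Introduction}

In the contact process, each vertex of a graph is either healthy or infected.
An infected vertex recovers at rate $1$, and until then it passes the infection
to each neighbor at rate $\lambda$. When the graph is finite the infection is
certain to disappear, and the question is how long this takes. For a large box
in $\mathbb{Z}^d$, the answer changes from logarithmic to exponential in the
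volume as $\lambda$ crosses a critical value \cite{Lig99}. For inhomogeneous
graphs the critical value is often predicted by a mean-field calculation. Such
predictions can fail, as Chatterjee and Durrett showed for power law random
graphs \cite{CD09}.

Peterson \cite{Pet11} proved that the predictions are right for the complete
graph with random vertex weights. His proof of long survival starts with
weights that take finitely many values. The process is then a
multi-dimensional birth-death chain, which he compares with random walks and
controls by large deviation estimates, and general weights are handled by
discretization. His bounds in the other direction come from a multi-type
branching process, which in the super-critical case is conditioned on
extinction and studied through the spectrum of its mean matrix. The closest
later work that we know of is by Xue and Pan \cite{XP16}, who treat random
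recovery rates and edge weights and follow Peterson's strategy for survival.
Related results on long survival are due to Clancy \cite{Cla17}, for
populations divided into finitely many groups, and to Cator and Don
\cite{CD18}, for random graphs.

In this paper we reprove Peterson's two main theorems using a single family of
test functions. The generator acts on these functions by an exact formula,
valid for arbitrary weights, and the bounds in both directions can be read off
from it.

\subsection{Definition of the Model}
Let $\lambda>0$ and let $\w=\{w_i\}_{i\geq1}$ be non-negative weights. For a
subset $A$ of $[n]=\{1,\ldots,n\}$, write $w(A)=\sum_{i\in A}w_i$ and
$A^c=[n]\setminus A$. The set $\eta_t\subset[n]$ of vertices infected at time
$t$ is the Markov chain with generator
\begin{equation}\label{generator}
 \cL f(A)=\sum_{i\in A}\bigl(f(A\setminus\{i\})-f(A)\bigr)
 +\frac{\lambda w(A)}{n}\sum_{j\in A^c}w_j\bigl(f(A\cup\{j\})-f(A)\bigr).
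\end{equation}
As in \cite{Pet11}, $P_\w^{n,A}$ and $E_\w^{n,A}$ refer to the chain started
from $A$, and $P_\w^n=P_\w^{n,[n]}$.

\begin{asm}
The weights are independent, and each has law $\mu$ on $[0,\infty)$.
\end{asm}

Averages over the weights are written $E_\mu$. The constants $c$ and $C$ below
may depend on $\mu$ and $\lambda$, but not on the realization of the weights.

\subsection{Main Results}
A mean-field heuristic explains the statements. If each vertex $i$ were
infected at a constant rate $sw_i$, then in equilibrium it would be infected
with probability $sw_i/(1+sw_i)$. Together these vertices would infect $i$ at a
rate close to $sF(s)w_i$, where
\[
 F(s):=\lambda E_\mu\left[\frac{w_1^2}{1+sw_1}\right]\in[0,\infty],
 \qquad s\geq0.
\]
A value $s>0$ is therefore consistent when $F(s)=1$. By monotone convergence,
$F(s)$ increases to $F(0)=\lambda E_\mu[w_1^2]$ as $s\downarrow0$, and so we set
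\[
 \lambda_c:=1/E_\mu[w_1^2]\in[0,\infty].
\]
If $0<E_\mu[w_1]<\infty$, then on $(0,\infty)$ the function $F$ is finite,
continuous and strictly decreasing, with limit $0$ at infinity. In this case,
for $\lambda>\lambda_c$ there is a unique $\sigma=\sigma(\lambda)>0$ such that
\begin{equation}\label{sigmadef}
 F(\sigma)=1.
\end{equation}

The first theorem is Peterson's phase transition. It requires no moment
condition.

\begin{thm}\label{transition}
The following hold for every weight distribution $\mu$.
\begin{enumerate}[(i)]
\item For each $\lambda<\lambda_c$ there is a $C>0$ such that
\[
 \lim_{n\to\infty}P_\w^n(\eta_{C\log n}=\emptyset)=1,\quad\mu\text{-a.s.}
\]
\item For each $\lambda>\lambda_c$ there is a $c>0$ such that
\[
 \lim_{n\to\infty}P_\w^n(\eta_{e^{cn}}\neq\emptyset)=1,\quad\mu\text{-a.s.}
\]
\end{enumerate}
\end{thm}

The second theorem describes the super-critical process during its long life.
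Peterson's statement is \eqref{onevertex}. Our proof treats all sets of
vertices at no extra cost.

\begin{thm}\label{profile}
Suppose that $E_\mu[w_1]<\infty$ and $\lambda>\lambda_c$, and let $\sigma$
solve \eqref{sigmadef}. For each $\e>0$ there are $C,c>0$ such that,
$\mu$-a.s.,
\begin{equation}\label{allsets}
 \limsup_{n\to\infty}\sup_{t\in[C\log n,e^{cn}]}\max_{A\subset[n]}
 \left|P_\w^n(\eta_t\cap A=\emptyset)-\prod_{i\in A}\frac1{1+\sigma w_i}\right|
 \leq\e.
\end{equation}
In particular, taking $A=\{i\}$,
\begin{equation}\label{onevertex}
 \limsup_{n\to\infty}\sup_{t\in[C\log n,e^{cn}]}\max_{i\in[n]}
 \left|P_\w^n(i\in\eta_t)-\frac{\sigma w_i}{1+\sigma w_i}\right|\leq\e.
\end{equation}
\end{thm}

\begin{rem}
The condition $E_\mu[w_1]<\infty$ is also assumed when $\sigma$ is introduced
in \cite{Pet11}. Without it $F\equiv\infty$, and \eqref{sigmadef} has no
solution.
\end{rem}

\begin{rem}
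For every $\e$, the time $e^{\sqrt n}$ eventually lies in $[C\log n,e^{cn}]$.
By bounded convergence, the expected fraction of vertices infected at that time
tends to $E_\mu[\sigma w_1/(1+\sigma w_1)]$, as in \cite{Pet11}. By
\eqref{allsets} and inclusion-exclusion, the states of any fixed number of
vertices at that time are also asymptotically independent.
\end{rem}

We use two standard consequences of the graphical representation
\cite[Part I]{Lig99}. In this construction, independent Poisson processes put
recovery marks on each vertex at rate $1$ and arrows from $i$ to $j$ at rate
$\lambda w_iw_j/n$. A vertex belongs to $\eta_t$ if it is reached at time $t$
by a path that starts in $\eta_0$, runs forward in time, may jump along arrows,
and meets no recovery mark.
\begin{itemize}
\item \textbf{Monotonicity.} Raising the weights adds arrows. Hence, if
$\widetilde w_i\geq w_i$ for all $i$, then
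\begin{equation}\label{monotonicity}
 P_{\tw}^{n,A}(\eta_t=\emptyset)\leq P_\w^{n,A}(\eta_t=\emptyset).
\end{equation}
\item \textbf{Duality.} The rates are symmetric, so reversing both time and the
arrows preserves the law of the construction. Paths from $[n]$ to $A$ become
paths from $A$ to $[n]$, and hence
\begin{equation}\label{duality}
 P_\w^n(\eta_t\cap A=\emptyset)=P_\w^{n,A}(\eta_t=\emptyset).
\end{equation}
\end{itemize}
Our only other tools are the strong law of large numbers and the forward
equation for a finite Markov chain: if $f_t(A)$ is continuously differentiable
in $t$, then
\begin{equation}\label{forward}
 \frac{d}{dt}E_\w^{n,A}[f_t(\eta_t)]
 =E_\w^{n,A}\bigl[(\cL f_t+\partial_tf_t)(\eta_t)\bigr].
\end{equation}

Section \ref{testfunction} introduces the test functions. In Section
\ref{survival} we use them to bound the extinction probability from above,
which gives Theorem \ref{transition}(ii). In Section \ref{extinction} we bound
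it from below, which gives Theorem \ref{transition}(i). Section
\ref{probabilities} combines the two bounds to prove Theorem \ref{profile}.

\section{A product test function}\label{testfunction}

For $s\geq0$ and $A\subset[n]$, let
\[
 h_s(A):=\prod_{i\in A}\frac1{1+sw_i},\qquad
 g_s(A):=s\,w(A)\,h_s(A),\qquad
 F_n(s,A):=\frac\lambda n\sum_{j\in A}\frac{w_j^2}{1+sw_j}.
\]
Thus $0<h_s\leq1$ and $h_s(\emptyset)=1$. For each fixed $s$, the strong law
gives $F_n(s,[n])\to F(s)$, $\mu$-a.s.

\begin{lem}\label{identity}
For all weights, all $s>0$ and all $A\subset[n]$,
\begin{equation}\label{Lh}
 \cL h_s(A)=\bigl(1-F_n(s,A^c)\bigr)\,g_s(A)
\end{equation}
and
\begin{equation}\label{dh}
 0\leq-s\,\partial_sh_s(A)\leq g_s(A)\leq1.
\end{equation}
\end{lem}

\begin{proof}
Removing $i$ from $A$ multiplies $h_s(A)$ by $1+sw_i$, and adding $j$
multiplies it by $1-sw_j/(1+sw_j)$. So \eqref{generator} gives
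\[
 \cL h_s(A)=h_s(A)\Biggl(s\,w(A)-\frac{\lambda w(A)}n
 \sum_{j\in A^c}\frac{sw_j^2}{1+sw_j}\Biggr),
\]
which is \eqref{Lh}. For \eqref{dh}, observe that
\[
 \frac{-s\,\partial_sh_s(A)}{h_s(A)}=\sum_{i\in A}\frac{sw_i}{1+sw_i}
 \leq s\,w(A)\leq\prod_{i\in A}(1+sw_i)=\frac1{h_s(A)}.\qedhere
\]
\end{proof}

\begin{rem}
The function $h_s$ is not new. For the value of $s$ with $F_n(s,[n])=1$, it is
the extinction probability of Peterson's branching process, which he uses for
an $h$-transform, and \eqref{Lh} is the contact process analogue of his
calculation in \cite[Section 4]{Pet11}. Also, $h_s(A)$ is the probability that
$A$ is healthy under a product measure. Proving survival by applying the
generator to such a probability is the method of Holley and Liggett
\cite{HL78}, who used a renewal measure on $\mathbb{Z}$. A recent argument of
the same kind is in \cite{JLM26}. The time-dependent parameter in Section
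\ref{extinction} imitates the backward equation for the generating function of
a branching process \cite{AN72}. What we add is the observation that, with $s$
moved off the mean-field value, \eqref{Lh} gives matching bounds for the
contact process itself.
\end{rem}

\section{Survival with a fixed parameter}\label{survival}

Suppose that $F(s)>1$. By \eqref{Lh}, $\cL h_s$ can then be positive only when
the infected vertices contribute a definite amount to $F_n(s,[n])$. On such
sets $g_s$ is exponentially small, so the mean of $h_s(\eta_t)$ needs an
exponentially long time to increase noticeably.

\begin{prop}\label{upper}
Let $s>0$ satisfy $1<F(s)\leq\infty$. There is a $c>0$ such that, $\mu$-a.s.,
for all large $n$,
\[
 P_\w^{n,A}(\eta_t=\emptyset)\leq h_s(A)+e^{-cn}
 \qquad\text{for all }A\subset[n]\text{ and }t\leq e^{cn}.
\]
\end{prop}

\begin{proof}
By monotone convergence, there are $M,\delta\in(0,\infty)$ with
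\[
 \lambda E_\mu\left[\frac{w_1^2}{1+sw_1}\mathbf{1}_{\{w_1\leq M\}}\right]
 >1+\delta.
\]
Let $G=\{j\in[n]:w_j\leq M\}$. By the strong law, $\mu$-a.s.\ we have
$F_n(s,G)\geq1+\delta$ for all large $n$. Fix such an $n$, and put
$p_j=sw_j/(1+sw_j)$ and $c=s\delta/(3\lambda M)$.

Let $B$ be any set with $\cL h_s(B)>0$. Then $F_n(s,B^c)<1$ by \eqref{Lh}, so
\[
 \delta\leq F_n(s,G)-F_n(s,B^c)\leq F_n(s,G\cap B)
 \leq\frac{\lambda M}{sn}\sum_{j\in B}p_j.
\]
That is, $\sum_{j\in B}p_j\geq3cn$. Using \eqref{Lh} again, together with
$p_i\leq1$ and $1-p_j\leq e^{-p_j}$, we get
\[
 \cL h_s(B)\leq g_s(B)=\sum_{i\in B}p_i\prod_{j\in B\setminus\{i\}}(1-p_j)
 \leq ne^{1-3cn}.
\]
It follows that $\cL h_s\leq ne^{1-3cn}$ on the whole state space. Therefore,
by \eqref{forward},
\[
 P_\w^{n,A}(\eta_t=\emptyset)\leq E_\w^{n,A}[h_s(\eta_t)]
 \leq h_s(A)+tne^{1-3cn}.
\]
For $t\leq e^{cn}$ and large $n$, the last term is at most $e^{-cn}$.
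\end{proof}

\begin{proof}[Proof of Theorem \ref{transition}(ii)]
Since $F(0)>1$, there is an $s>0$ with $F(s)>1$. Apply Proposition \ref{upper}
with $A=[n]$ and $t=e^{cn}$. As $E_\mu[w_1]>0$, we have $w([n])\to\infty$ and
so $h_s([n])\leq1/(1+s\,w([n]))\to0$, $\mu$-a.s.
\end{proof}

\section{Extinction with a growing parameter}\label{extinction}

If $F_n(s,[n])<1$, then $\cL h_s\geq0$ everywhere, with enough room to let $s$
grow exponentially in time. As $s\to\infty$, the function $h_s$ approaches the
indicator of the empty set. Very small weights would spoil this approach, so we
first raise them to $n^{-2}$. The following bound holds for any fixed weights.

\begin{prop}\label{lower}
Let $s,\delta>0$ satisfy $F_n(s,[n])+\lambda n^{-4}\leq1-\delta$. Then
\begin{equation}\label{lowerbound}
 P_\w^{n,A}(\eta_t=\emptyset)\geq h_s(A)-\frac sn-\frac{n^2}{se^{\delta t}}
 \qquad\text{for all }A\subset[n]\text{ and }t\geq0.
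\end{equation}
\end{prop}

\begin{proof}
Let $\widetilde w_i=\max\{w_i,n^{-2}\}$, and mark with a tilde the objects
defined from these weights. For $r\geq s$ and any $B\subset[n]$,
\[
 \widetilde F_n(r,B^c)\leq\widetilde F_n(s,[n])
 \leq F_n(s,[n])+\lambda n^{-4}\leq1-\delta.
\]
Take $r=r(t)=se^{\delta t}$. Then Lemma \ref{identity} gives
\begin{equation}\label{drift}
 (\widetilde{\cL}+\partial_t)\widetilde h_{r(t)}
 =\widetilde{\cL}\,\widetilde h_r+\delta r\,\partial_r\widetilde h_r
 \geq\delta\widetilde g_r-\delta\widetilde g_r=0.
\end{equation}
Moreover, $\widetilde h_r(B)\leq n^2/r$ whenever $B\neq\emptyset$. Hence, by
\eqref{forward} and \eqref{monotonicity},
\[
 \widetilde h_s(A)\leq E_{\tw}^{n,A}\bigl[\widetilde h_{r(t)}(\eta_t)\bigr]
 \leq P_{\tw}^{n,A}(\eta_t=\emptyset)+\frac{n^2}{r(t)}
 \leq P_\w^{n,A}(\eta_t=\emptyset)+\frac{n^2}{r(t)}.
\]
Finally, $1+s\widetilde w_i\leq(1+sw_i)e^{s/n^2}$ for each $i$, so that
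$\widetilde h_s(A)\geq h_s(A)e^{-s/n}\geq h_s(A)-s/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transition}(i)]
Here $F(0)<1$, and we fix $\delta\in(0,1-F(0))$. Since
$F_n(s,[n])\leq F_n(0,[n])\to F(0)$, Proposition \ref{lower} applies with
$s=n^{-2}$ for all large $n$, $\mu$-a.s. With $A=[n]$ and $C=5/\delta$ it gives
\[
 P_\w^n(\eta_{C\log n}=\emptyset)\geq e^{-w([n])/n^2}-n^{-3}-n^{-1}.
\]
The right side tends to $1$, because $w([n])/n\to E_\mu[w_1]<\infty$,
$\mu$-a.s.
\end{proof}

\section{Infection probabilities}\label{probabilities}

It remains to apply the two bounds on either side of $\sigma$.

\begin{proof}[Proof of Theorem \ref{profile}]
Let $s_\pm=\sigma e^{\pm\e}$, so that $F(s_+)<1<F(s_-)$. Take $c$ from
Proposition \ref{upper} with $s=s_-$. Fix $\delta\in(0,1-F(s_+))$ and put
$C=3/\delta$. By the strong law, Proposition \ref{lower} applies with $s=s_+$
for all large $n$. Thus, $\mu$-a.s., for all large $n$, all $A\subset[n]$ and
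all $t\in[C\log n,e^{cn}]$,
\[
 h_{s_+}(A)-\frac{s_++1/s_+}{n}\leq P_\w^{n,A}(\eta_t=\emptyset)
 \leq h_{s_-}(A)+e^{-cn}.
\]
By \eqref{duality}, the middle term equals $P_\w^n(\eta_t\cap A=\emptyset)$. By
\eqref{dh} we have $|\partial_sh_s(A)|\leq1/s$, and hence
$|h_{s_\pm}(A)-h_\sigma(A)|\leq\e$. This proves \eqref{allsets}.
\end{proof}

\begin{rem}
Peterson also shows that the upper bound in \eqref{onevertex} holds with a $C$
that does not depend on $\e$, namely
\begin{equation}\label{uniformC}
 \limsup_{n\to\infty}\sup_{t\geq C\log n}\max_{i\in[n]}
 \left(P_\w^n(i\in\eta_t)-\frac{\sigma w_i}{1+\sigma w_i}\right)\leq0,
 \quad\mu\text{-a.s.}
\end{equation}
To recover this, fix $\delta_0\in(0,1-F(2\sigma))$ and put $C=3/\delta_0$.
Given $s\in(\sigma,2\sigma)$ and $\delta\in(0,1-F(s))$, let $r(t)$ in the proof
of Proposition \ref{lower} grow from $s$ at exponential rate $\delta$ until it
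reaches $2\sigma$, and at rate $\delta_0$ afterwards. For large $n$,
\eqref{drift} holds on each of the two time intervals, with the corresponding
rate. Also $r(t)\geq\kappa e^{\delta_0t}$ for some $\kappa>0$ independent of
$n$. The last term of \eqref{lowerbound} is thus replaced by $n^2/r(t)$, which
is at most $1/(\kappa n)$ for $t\geq C\log n$. By \eqref{duality} and
\eqref{dh}, the left side of \eqref{uniformC} is then at most $\log(s/\sigma)$.
Now let $s\downarrow\sigma$ along a sequence.
\end{rem}

\begin{thebibliography}{JLM26}

\bibitem[AN72]{AN72}
K.~B. Athreya and P.~E. Ney.
\emph{Branching Processes}.
Springer, 1972.

\bibitem[CD18]{CD18}
E.~Cator and H.~Don.
Explicit bounds for critical infection rates and expected extinction times of
the contact process on finite random graphs.
arXiv:1804.03753, 2018.

\bibitem[CD09]{CD09}
S.~Chatterjee and R.~Durrett.
Contact processes on random graphs with power law degree distributions have
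critical value 0.
\emph{Ann. Probab.}, 37(6):2332--2356, 2009.

\bibitem[Cla17]{Cla17}
D.~Clancy.
Persistence time of SIS infections in heterogeneous populations and networks.
arXiv:1707.03212, 2017.

\bibitem[HL78]{HL78}
R.~Holley and T.~M. Liggett.
The survival of contact processes.
\emph{Ann. Probab.}, 6(2):198--206, 1978.

\bibitem[JLM26]{JLM26}
B.~Jahnel, L.~L\"uchtrath, and C.~M\"onch.
Vanishing bond-percolation threshold implies vanishing contact-process
threshold.
arXiv:2611.27354, 2026.

\bibitem[Lig99]{Lig99}
T.~M. Liggett.
\emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}.
Springer, 1999.

\bibitem[Pet11]{Pet11}
J.~Peterson.
The contact process on the complete graph with random vertex-dependent
infection rates.
\emph{Stochastic Process. Appl.}, 121(3):609--629, 2011. arXiv:1005.0810.

\bibitem[XP16]{XP16}
X.~Xue and Y.~Pan.
Contact processes with random recovery rates and edge weights on complete
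graphs.
arXiv:1607.07933, 2016.

\end{thebibliography}

\end{document}
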